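# Chiral supergravities in 2D: global quantization and the removal of the barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the $(0,0)$, $(1,0)$ and $(1,1)$ supergravities induced by chiral conformal matter on surfaces of arbitrary genus, treating the Lorentz mode of the vielbein as an angle. We construct the induced action globally and show that it is free of global anomalies if and only if $c-\bar c\in12\mathbb Z$. We then derive the selection rules and the exact scaling exponents, including those of the vortices of the frame. For bosonic matter the vortices bring back complex exponents, unless $c\bar c=0$ or $|c-\bar c|=24$. For unitary $(1,0)$ or $(1,1)$ matter all exponents are real once the radius of the Lorentz field reaches $(\sqrt c+\sqrt{\bar c})/\sqrt{12}$, and this threshold is sharp when $c\bar c>0$. The result is a family of tachyon-free off-critical heterotic and spinning strings with arbitrarily large central charges, which requires no extended worldsheet supersymmetry.

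## 1. Introduction

A string can be formulated away from its critical dimension at the price of a new worldsheet field. The conformal anomaly makes the scale factor of the metric dynamical [1], and the quantization of this Liouville mode gives exact scaling exponents [2,3,4]. For unitary matter they cease to be real above $c=1$, or above $c=3/2$ with $N=1$ supersymmetry. A complex exponent is the worldsheet form of a tachyon. Crossing this barrier therefore means finding a theory in which every physical operator has a real exponent [5]. The standard construction, due to Kutasov and Seiberg [6], uses a chiral GSO projection and requires $N=2$ worldsheet supersymmetry.

Chiral matter suggests another route. If reparametrization invariance is kept, matter with central charges $c\ne\bar c$ has a Lorentz anomaly, and the angle of the frame becomes dynamical too. The induced action, found by Leutwyler [7], reads in the notation of [10]

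$$
I=\frac1{24\pi}\int d^2x\,e\left(c\,R_1\frac1\Box R_1+\bar c\,R_2\frac1\Box R_2+2a\,\omega_{++}\omega_=\right).\tag{1.1}
$$

Here $R_1,R_2$ are the chiral halves of the curvature, $\omega$ is the spin connection and $a$ is a free coupling. This action was quantized in a light-cone gauge by Oz, Pawełczyk and Yankielowicz [8], and in the conformal gauge by Myers and Periwal [9]. The latter obtained selection rules from $SL(2,\mathbb C)$ invariance and factorization. They found that the string susceptibility can be made real for any matter, while noting that tachyons may remain. They also observed that a periodic Lorentz field would require $c-\bar c\in12\mathbb Z$, but chose not to impose the periodicity. They left open the path integral derivation of the selection rules and the determination of the spectrum.

Bastianelli and Lindström [10] derived the $(1,0)$ and $(1,1)$ extensions of (1.1), see also [11], and showed that the local anomalies cancel once the Lorentz and Weyl superfields are quantized. Their analysis is local. It gives no new exponents, and they regarded the apparent disappearance of the barrier as unsettled until the global questions were understood.

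Here we carry out the global quantization of all three theories. Let $r$ be the radius of the canonically normalized Lorentz field, which is a function of $a$, and set

$$
\kappa=\frac{c-\bar c}{24},\qquad r_\pm=\frac{\sqrt c\pm\sqrt{\bar c}}{\sqrt{12}} .\tag{1.2}
$$

For unitary matter we find the following.

*i)* Each theory can be defined at every genus, invariantly under large as well as small reparametrizations, if and only if $c-\bar c\in12\mathbb Z$.

*ii)* The selection rules follow from the path integral, and one formula, eq. (2.14), gives the exponents of all physical operators in the three theories.

*iii)* For bosonic matter with $c\bar c>0$ and $|c-\bar c|\neq24$ there is a tachyon at every radius.

*iv)* For $(1,0)$ and $(1,1)$ matter there is no tachyon when $r\ge r_+$, however large the central charges are. There is always one when $|r_-|<r<r_+$.

The last statement is our main result. The reason behind it is that a frame determines a spin structure. The one sector that cannot be made heavy by increasing $r$ is then a Ramond sector, where supersymmetry forbids negative energies.

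As in [9,10], we define the measure of the Weyl mode by the free field prescription of [3,4]. The global construction rests on Deligne's Riemann–Roch theorem [12]. Compact bosons coupled to curvature, and their anomalies, have been treated in [13]. The bosonic model with $c=\bar c$ is closely related to the theory of hexatic membranes [14].

Sec. 2 develops the method for ordinary chiral gravity. Secs. 3 and 4 treat the heterotic and the spinning string, and sec. 5 contains our conclusions. The Wess–Zumino functional is constructed in appendix A, and the BRST cohomology is computed in appendix B.

## 2. Induced chiral gravity on closed surfaces

By matter we mean a unitary conformal theory with discrete spectrum, defined on all closed spin surfaces. Its gravitational anomaly is that of $2(c-\bar c)$ Majorana–Weyl fermions, in the standard sense recalled in appendix A. Free noncompact euclidean bosons may be included, with sums over states replaced by integrals. We call the matter bosonic if it does not depend on the spin structure, in which case $c-\bar c\in8\mathbb Z$.

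Let $\Sigma$ be a closed oriented surface with Euler number $\chi$, metric $g$, Gaussian curvature $K$ and holomorphic tangent bundle $T$. A vielbein consists of $g$ and a unit section $u$ of $T$. We define the spin connection by $\nabla u=i\omega u$, and we use $*dx=dy$ and $|\omega|^2=\omega\wedge*\omega$. The curvatures in (1.1) are $R_{1,2}=\frac14(K\pm i\nabla\!\cdot\omega)$. Weyl and Lorentz transformations act as

$$
g\to e^{2\sigma}g,\qquad u\to e^{-\sigma+i\lambda}u,\qquad\omega\to\omega+d\lambda+*d\sigma .\tag{2.1}
$$

Unless $\chi=0$, the frame must have singular points. At a vortex of index $w$ it has the form $u=e^{i(w\arg z+\lambda_0(z))}\partial_z/\|\partial_z\|$, with $\lambda_0$ smooth. For vortices at the points $z_i$,

$$
d\omega=2\pi\sum_iw_i\,\delta_{z_i}-K\,dA .\tag{2.2}
$$

The components of a spinor in the frame $u$ are single valued, so $u$ fixes the spin structure. In the coordinate $z$ a fermion acquires the sign $(-1)^w$ around a vortex. Thus even vortices are Neveu–Schwarz (NS) punctures and odd vortices are Ramond (R) punctures. In particular $w=1$, which is the constant frame on a cylinder, is of Ramond type.

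We trade the parameters in (1.1) for

$$
k=\frac{c-\bar c}{24},\qquad r^2=\frac{c+\bar c-2a}{12},\tag{2.3}
$$

and take $r^2>0$, so that the integral over frames converges. Here $k=\kappa$, but the two will differ in sec. 3.

A necessary condition for consistency comes from the flat torus $\mathbb C/(\mathbb Z+\tau\mathbb Z)$ with its constant frame. The moduli $\tau$ and $\tau+1$ describe the same framed surface. The matter amplitudes are traces in the R sector, and along the path from $\tau$ to $\tau+1$ they are multiplied by $\exp2\pi i(L_0-\bar L_0-\kappa)$. A periodic Majorana–Weyl fermion has $L_0-c/24\in\frac1{24}+\mathbb Z$, so this phase is $\exp[2\pi i(c-\bar c)/12]$. The ghosts and the nonzero modes of $\lambda,\sigma$ are non-chiral and add no phase. No local counterterm can help, because $\omega=0$ and the area is constant along the path. Hence we need

$$
c-\bar c\in12\mathbb Z .\tag{2.4}
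$$

The anomaly is $2(c-\bar c)$ mod 24. This matches the fact that the stable framed mapping class group has abelianization $\mathbb Z_{24}$ [15].

We now show that (2.4) is sufficient. The matter partition function $Z_m$ is not a number but an element of a complex line. In appendix A we show that, when (2.4) holds, this line is the Deligne pairing $\langle T,T^k\rangle$. We also construct there, from the metric and the frame alone, a unit vector

$$
\Theta[g,u]\in\langle T,T^k\rangle\otimes\bigotimes_iT_{z_i}^{-kw_i}.\tag{2.5}
$$

All its variations are local, and under (2.1) with single-valued $\lambda$

$$
\Theta\to\Theta\,\exp\frac{ik}{2\pi}\int\big[\lambda K\,dA+(\omega+d\lambda)\wedge*d\sigma\big].\tag{2.6}
$$

We define the induced action by

$$
e^{-I}=Z_m\;\Theta^{-1}\exp\Big(-\frac{r^2}{8\pi}\int|\omega|^2\Big).\tag{2.7}
$$

The integral is regulated by removing small geodesic discs around the vortices and subtracting the logarithmic divergence. The anomaly lines cancel in (2.7), leaving an ordinary tensor at the points $z_i$. Every ingredient is natural under isomorphisms of framed surfaces, so (2.7) is invariant under all orientation-preserving diffeomorphisms.

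For bosonic matter this construction allows arbitrary $w_i$. For matter with fermions it allows arbitrary even $w_i$, with R states running in the handles. Amplitudes with external R states are then defined by factorization, as usual.

It remains to compare (2.7) with (1.1). Put $S_0[\sigma]=\int(|d\sigma|^2+2K\sigma\,dA)$. A Weyl transformation multiplies $Z_m$ by $\exp[(c+\bar c)S_0/48\pi]$. For $\lambda,\sigma$ supported away from the vortices, eqs. (2.1), (2.2) and (2.6) give

$$
\begin{aligned}
\Delta I={}&-\frac{c+\bar c+2a}{96\pi}S_0[\sigma]+\frac{r^2}{8\pi}\int\big(|\omega+d\lambda|^2-|\omega|^2\big)\\
&+\frac{ik}{2\pi}\int\big[\lambda K\,dA+(\omega+d\lambda)\wedge*d\sigma\big].
\end{aligned}\tag{2.8}
$$

After an integration by parts this is exactly the Lorentz–Weyl action obtained from (1.1) in [10].

Next we integrate over the frame at fixed metric. Let $V_{n,w}$ create a vortex of index $w$ and insert $e^{in\lambda_0}$ at its centre. For bosonic matter $n\in\mathbb Z$. With fermions, a rotation of the frame by $2\pi$ acts as $(-1)^F$, so that $n\in\frac12\mathbb Z$ and the parity of $2n$ is tied to the fermion parity. This is the only GSO projection in the theory.

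Two frames with the same vortices differ by a smooth map $\Sigma\to U(1)$. The path integral therefore consists of a gaussian sum over $H^1(\Sigma,\mathbb Z)$, a gaussian integral over nonzero modes, and an integral over a constant angle. The last of these, by (2.6), and the integral of (2.2) give

$$
\sum_in_i=k\chi,\qquad\sum_iw_i=\chi .\tag{2.9}
$$

These are the selection rules of [9], now derived from the path integral at every genus.

The spin of $V_{n,w}$ is also immediate. Under $z=e^{i\vartheta}z'$ we have $\lambda_0'=\lambda_0+(w-1)\vartheta$, while $\Theta^{-1}$ contributes spin $-kw$ by (2.5). The total is $n(w-1)-kw$.

To find the dimensions we rescale the metric. By (2.2) and (2.6), the action of the frame changes by

$$
\frac{r^2}{8\pi}S_0[\sigma]-\frac{r^2}2\sum_iw_i\sigma(z_i)+\frac{ik}{2\pi}\int\omega\wedge*d\sigma .
$$

The last term is removed by the shift $\lambda\to\lambda-2ik\sigma/r^2$ of the gaussian variable. After the shift, the total change of the action and of the insertions is

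$$
\frac1{2\pi}\Big(\frac{r^2}4+\frac{k^2}{r^2}\Big)S_0[\sigma]-\sum_i\Big(\frac{r^2w_i}2+\frac{2kn_i}{r^2}\Big)\sigma(z_i),\tag{2.10}
$$

which is the same in every winding sector. To this we add the usual contributions of a free scalar: central charge one from the determinant, and dimension $n^2/r^2+w^2r^2/4$ from the regulated self-energy. This determines the sums of the left and right central charges and weights. Their differences are $-24k$, from $\Theta^{-1}$, and the spin found above. In terms of

$$
\rho,\bar\rho=\frac kr\pm\frac r2,\qquad P,\bar P=\frac mr\pm\frac{vr}2,\qquad m=n-k,\quad v=w-1,\tag{2.11}
$$

the result is

$$
c_{Lor}=1-12\rho^2,\quad\bar c_{Lor}=1-12\bar\rho^2,\quad h_{n,w}=\tfrac12(P^2-\rho^2),\quad\bar h_{n,w}=\tfrac12(\bar P^2-\bar\rho^2).\tag{2.12}
$$

The central charges agree with the local computation of [10].

The matter and the frame now form a non-chiral system, and we quantize the Weyl mode following [3]. It becomes a scalar $\phi$ with action $\frac1{8\pi}\int(|d\phi|^2+4QK\phi\,dA)$ and central charge $1+12Q^2$. The operator $e^{\alpha\phi}$ has both weights equal to $\frac12\alpha(2Q-\alpha)$. The total central charges vanish for

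$$
Q^2=\rho^2+2-\frac c{12}=\bar\rho^2+2-\frac{\bar c}{12}.\tag{2.13}
$$

Take a matter state of weights $(h,\bar h)$, not necessarily primary. Multiply it by $V_{n,w}e^{\alpha\phi}$ and by Lorentz, Weyl and ghost oscillators of total levels $N,\bar N\ge0$. Put $\epsilon=h+N-c/24$ and $\bar\epsilon=\bar h+\bar N-\bar c/24$. The conditions $L_0=\bar L_0=0$ become

$$
\alpha=Q-E,\qquad E^2=P^2+2\epsilon=\bar P^2+2\bar\epsilon .\tag{2.14}
$$

Equality of the two expressions is the level matching condition $mv+\epsilon-\bar\epsilon=0$. A tachyon is a physical state with $E^2<0$. When $E$ is real, local operators have $E\geq0$ [5].

Every BRST class has a representative obeying (2.14). Conversely, appendix B shows that, away from explicit exceptional momenta, the physical states correspond one-to-one to the solutions with $N=\bar N=0$. A momentum with $E^2<0$ is never exceptional if $Q$ is real.

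The numbers $\alpha$ are the scaling exponents. If physical operators are added to the action with couplings $t_j$, a constant shift of $\phi$ gives

$$
Z_\chi(e^{\alpha_js}t_j)=e^{\chi Qs}Z_\chi(t_j).\tag{2.15}
$$

The dressed identity has $(m,v)=(-\kappa,-1)$. Using $r_+r_-=2\kappa$ and $r_+^2+r_-^2=(c+\bar c)/6$, its value of $E^2$ is

$$
E_0^2=\frac{r^2}4+\frac{\kappa^2}{r^2}-\frac{c+\bar c}{24}=\frac{(r^2-r_+^2)(r^2-r_-^2)}{4r^2}.\tag{2.16}
$$

This state is always physical, being the only one at its momenta with $L_0=\bar L_0=0$. It is the area operator, with exponent $\gamma=Q-E_0$. Correlators at fixed area $A$ that satisfy (2.9) scale as

$$
A^{\Gamma-3+\sum_i\alpha_i/\gamma},\qquad\Gamma=2-\chi\,Q/\gamma .\tag{2.17}
$$

At genus zero and one, $\Gamma$ is the susceptibility of [9].

We can now decide when all the exponents are real. Unitarity gives $\epsilon\ge-c/24$ and $\bar\epsilon\ge-\bar c/24$. For any solution of (2.14) with $v\ne0$ it follows that

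$$
r\le|v|r=|P-\bar P|\le\sqrt{E^2+\frac c{12}}+\sqrt{E^2+\frac{\bar c}{12}} .\tag{2.18}
$$

The right hand side increases strictly with $E^2$. If $r\ge r_+$, then $r^2\ge2|\kappa|$, and its value at $E^2=E_0^2$ is $|r/2+\kappa/r|+|r/2-\kappa/r|=r$. Therefore

$$
r\ge r_+,\quad v\ne0\qquad\Longrightarrow\qquad E^2\ge E_0^2\ge0 .\tag{2.19}
$$

Only the vortices of index one remain. For them

$$
v=0:\qquad\epsilon=\bar\epsilon,\qquad E^2=\frac{m^2}{r^2}+2\epsilon .\tag{2.20}
$$

For bosonic matter $k$ is an integer, so $m=0$ is allowed. It follows that, for $r\ge r_+$, the theory is tachyon-free if and only if the matter has no state with $h-\bar h=k$ and $\bar h<\bar c/24$. No such state exists if $c\bar c=0$.

Suppose instead that $c\ge\bar c>0$, the opposite ordering being symmetric. Then the vacuum is such a state for $k=0$, and $L_{-k}|0\rangle\neq0$ is one for $k\ge2$. In both cases

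$$
\alpha=Q\pm i\sqrt{\bar c/12}.\tag{2.21}
$$

This tachyon is present at every radius for which $Q$ is real. If $Q$ is not real, then $E_0^2=Q^2-2<0$ and the area operator is a tachyon. This proves statement *iii)*. The exception $|k|=1$ does occur: the product of the Monster module and the Ising model has no state with $h-\bar h=1$ and $\bar h<1/48$.

In short, the Lorentz field alone does not remove the barrier. It moves the complex exponent from the area operator to the vortex of index one. In the next two sections we follow the same steps: we identify the anomaly line, read off $k$ and $r$, derive (2.14), and examine the sector $v=0$.

## 3. Induced $(1,0)$ chiral supergravity

We start from the local results of [10]. The superconformal gauge leaves a Lorentz superfield $L$ and a Weyl superfield $W$. The ghosts and the jacobians of the two measures replace $(c,\bar c,a)$ by

$$
c'=c-12,\qquad\bar c'=\bar c-24,\tag{3.1}
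$$

and a coupling $a'$ which is again free. The action of $L$, in a background that includes $W$, is

$$
S_{Lor}=\frac1{24\pi}\int d^3Z\,e_+\big[(2a'-c'-\bar c')L\nabla_+\nabla_=L+2i(a'-c')R_1^+L+2i(\bar c'-a')R_2^+L\big].\tag{3.2}
$$

Integrating over $L$ leaves a super-Liouville action for $W$.

We set the background gravitino to zero. The supermoduli are restored by insertions of the supercurrent and of the ghosts, which are local operators and do not change the anomaly line. In components, (3.2) describes a free Majorana–Weyl fermion and the Lorentz field of sec. 2, with

$$
k=\frac{c'-\bar c'}{24}=\kappa+\frac12,\qquad r^2=\frac{c'+\bar c'-2a'}{12}.\tag{3.3}
$$

The Weyl superfield supplies $\phi$ and a second fermion. The spinor frame $E_+$ is a square root of $u$. Consequently these two fermions, the superghosts and the matter all carry the spin structure determined by $u$.

On the periodic torus the zero point energies of the two fermions cancel those of the superghosts, so (2.4) is still necessary. At higher genus their phases do not cancel. By (A.4) they take values in $\langle T,T^{1/2}\rangle$. When (2.4) holds, the complete anomaly line is therefore

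$$
\langle T,T^\kappa\rangle\otimes\langle T,T^{1/2}\rangle=\langle T,T^k\rangle,\tag{3.4}
$$

with precisely the value of $k$ in (3.3). The factor $\Theta^{-1}$ cancels it, and (2.4) is sufficient at every genus.

The integration over the frame is unchanged. The selection rules are (2.9), now with $k=\kappa+\frac12$. The weights are those of (2.12), and the fermions add $\frac12$ to each of $c_{Lor}$ and $c_{Liou}$. Cancellation of the ghost central charges $(-15,-26)$ gives

$$
Q^2=\rho^2+1-\frac c{12}=\bar\rho^2+2-\frac{\bar c}{12}.\tag{3.5}
$$

We use the pictures $-1$ and $-\frac12$, in which all oscillator levels are non-negative. On the supersymmetric side the intercept is $\frac12$ in the NS sector. In the R sector it is $\frac58-\frac2{16}=\frac12$, once the spin fields of the two fermions are included. In both sectors $L_0=0$ reads

$$
h+N+\tfrac12(P^2-\rho^2)+\tfrac12(Q^2-E^2)=\tfrac12 .\tag{3.6}
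$$

By (3.5) this is $E^2=P^2+2\epsilon$. The other side is as in sec. 2. Thus the exponents are again given by (2.14), and (2.15) and (2.18)–(2.20) hold without change.

The dressed identity again has $(m,v)=(-\kappa,-1)$ and obeys (2.16), but now this means $(n,w)=(\frac12,0)$. Averaging the two forms of (3.5) gives

$$
Q^2=E_0^2+\frac32+\frac{4\kappa+1}{4r^2}.\tag{3.7}
$$

For $r\ge r_+$ we have $r^2\ge2|\kappa|$, so $Q^2>E_0^2+1$ and $Q$ is real. Eq. (3.7) also provides a check. At large $r$ we have $\phi\simeq2Q\sigma$ and $(Q-E_0)\phi\to\frac32\sigma$. The dressed identity therefore tends to $\exp(\frac i2L+\frac32W)$, which is the classical transformation of the superdeterminant $e_+$ given in [10].

Supersymmetry enters in the sector $v=0$. These states have $w=1$ and so belong to the R sector. There the matter supercurrent has a hermitian zero mode, and

$$
h-\frac c{24}=G_0^2\ge0 .\tag{3.8}
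$$

Hence $\epsilon\ge0$, and (2.20) gives $E^2\ge0$. Together with (2.19) this proves the main result.

*For every unitary $(1,0)$ matter system with $c-\bar c\in12\mathbb Z$, the induced supergravity has no global anomaly. All its exponents are real if $r\ge r_+$, that is, if*

$$
a'\le-18-\sqrt{c\bar c}.\tag{3.9}
$$

The proof uses only $L_0=\bar L_0=0$, so it covers all ghost numbers and the exceptional momenta as well. When $c\bar c>0$ the threshold cannot be lowered, because (2.16) is negative on the nonempty interval $|r_-|<r<r_+$.

As an example, take $d$ free scalar superfields and $n_f$ Majorana–Weyl fermions of the opposite chirality. Then $c=3d/2$ and $\bar c=d+n_f/2$. We obtain a tachyon-free heterotic string for every $d$, provided that $n_f\equiv d$ mod 24 and (3.9) holds.

The threshold has a simple interpretation, which appears in the torus amplitude. Let the frame wind $v$ times in space and $j$ times in time. Its classical action is $\pi r^2|j-v\tau|^2/2\tau_2$, and its spin structure is even unless $j$ and $v$ are both even. For even spin structures the gravitational oscillators cancel against the ghosts. The two scalar zero modes leave $2\pi rV/(8\pi^2\tau_2)$, where $V$ is the range of $\phi$, and the modular measure is $d\tau_1d\tau_2/2\tau_2$.

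Modular invariance lets us unfold the sum over frames, as in [17], to $v=0$ and $j$ odd on the strip $|\tau_1|\le\frac12$. The phase $\Theta$ is the same for all these $j$, since $T^k$ has trivial holonomy around the spatial cycle. Choosing the overall phase so that the matter contributes a trace, we get

$$
\frac{Z_{even}}V=\frac r{8\pi}\sum_{j\ \rm odd}\int\frac{d\tau_1d\tau_2}{\tau_2^2}\,e^{-\pi r^2j^2/2\tau_2}\;{\rm Tr}_R\,q^{L_0-c/24}\bar q^{\bar L_0-\bar c/24}.\tag{3.10}
$$

The trace is $O(e^{\pi(c+\bar c)/12\tau_2})$ as $\tau_2\to0$, so the unfolding is justified by absolute convergence when $r^2>(c+\bar c)/6$. At large $\tau_2$ one integrates over $\tau_1$ first, as usual. This selects the R states with $h-c/24=\bar h-\bar c/24\equiv M^2/2$, and

$$
\frac{Z_{even}}V=\sum_{\rm states}\ \sum_{j=1,3,\dots}\frac M{\pi j}K_1(2\pi rjM)=\frac12\sum_{\rm states}\int\frac{dp}{2\pi}\log\coth\Big(\pi r\sqrt{p^2+M^2}\Big).\tag{3.11}
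$$

This is the thermal $\log Z$ per unit length of a one-dimensional gas, with equal numbers of bosons and fermions, at inverse temperature $2\pi r$. Cardy's estimate for the growth of the number of states is $e^{2\pi r_+M}$. The Lorentz angle thus acts as a thermal circle, and $r_+$ is its Hagedorn radius. For $(c,\bar c)=(12,24)$ we find $r_+=1+\sqrt2$, the known value for the critical heterotic string at $\alpha'=2$ [18].

## 4. Induced $(1,1)$ chiral supergravity

In $(1,1)$ superspace the ghosts and the measures are non-chiral, and the Lorentz action contains the unshifted parameters $c,\bar c,a$ [10]. In components, with the auxiliary fields eliminated, we have the Lorentz and Weyl fields of sec. 2, with $k$ and $r$ given by (2.3), and two Majorana fermions.

A single frame fixes the spin structures of both chiralities. The phases of the left- and right-moving gravitational fermions therefore cancel, and so do those of the ghosts. The anomaly line is that of the matter alone. By sec. 2, condition (2.4) is necessary and sufficient, and the selection rules are (2.9).

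Both sides are now supersymmetric, so

$$
Q^2=\rho^2+1-\frac c{12}=\bar\rho^2+1-\frac{\bar c}{12}=E_0^2+1 .\tag{4.1}
$$

Eq. (3.6) holds on each side and leads once more to (2.14). Even vortices are in the NS–NS sector and odd vortices in the R–R sector. The states with $v\ne0$ obey (2.19), and those with $v=0$ obey (3.8). We conclude as before.

*For every unitary $(1,1)$ matter system with $c-\bar c\in12\mathbb Z$, the induced supergravity has no global anomaly. All its exponents are real if $r\ge r_+$, that is, if*

$$
a\le-\sqrt{c\bar c}.\tag{4.2}
$$

The dressed identity is again a tachyon for $|r_-|<r<r_+$.

In this theory the dressed identity is Lorentz neutral and represents the supervolume $\int d^4Z\,E$. Its exponent is $\gamma=Q-E_0=1/(Q+E_0)$. Correlators at fixed supervolume scale as in (2.17), with

$$
\Gamma=2-\chi\Big(1+E_0^2+E_0\sqrt{1+E_0^2}\Big),\qquad\frac{\alpha_i}\gamma=\frac{\sqrt{1+E_0^2}-E_i}{\sqrt{1+E_0^2}-E_0}.\tag{4.3}
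$$

Here $E_0$ is given by (2.16) and $E_i$ by (2.14). The derivation of (3.11) also applies unchanged.

The matter need not be chiral. For $d$ free superfields, $c=\bar c=3d/2$ and $E_0^2=r^2/4-d/8$. The theory is tachyon-free for $r^2\ge d/2$ in any dimension $d$, whereas ordinary induced supergravity has real exponents only for $d\le1$ [4]. At $d=8$ the threshold is $r=2$, the Hagedorn radius of the type II string [18].

## 5. Conclusions

We have extended the local quantization of the $(1,0)$ and $(1,1)$ chiral supergravities to surfaces of arbitrary genus. The only global anomaly is $2(c-\bar c)$ mod 24. When it vanishes, the integral over frames produces the selection rules and the sum over spin structures, and the exponents are given by (2.14). For $r\ge r_+$ the fate of the barrier is decided by the vortex of index one. With bosonic matter it is a tachyon, apart from the exceptions found in sec. 2. With supersymmetric matter it is a Ramond state, and the barrier is absent.

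Some questions lie beyond these results. Our all-genus statement concerns the invariance of the integrand, and we have not studied the convergence of the integrals over supermoduli space. The states at exceptional momenta satisfy our bounds, but we have not counted them. Nor have we classified the supersymmetric theories with $r\le|r_-|$. Finally, the background charge of the Lorentz field is imaginary, so the worldsheet theory is not reflection positive. Its oscillators drop out of the generic physical spectrum, and (3.11) describes an ordinary gas, but this does not amount to a proof that the interacting string is unitary.

## Appendix A. The anomaly line and the Wess–Zumino functional

We first state the facts we use from [12]. Let $\mathcal L,\mathcal M$ be hermitian holomorphic line bundles on $\Sigma$. The line $\langle\mathcal L,\mathcal M\rangle$ is generated by symbols $\langle\xi,\eta\rangle$, where $\xi,\eta$ are meromorphic sections with disjoint divisors. The relations and the norm are

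$$
\begin{gathered}
\langle f\xi,\eta\rangle=f({\rm div}\,\eta)\langle\xi,\eta\rangle,\qquad\langle\xi,f\eta\rangle=f({\rm div}\,\xi)\langle\xi,\eta\rangle,\\
\log\|\langle\xi,\eta\rangle\|=(\log\|\xi\|)({\rm div}\,\eta)+\int\log\|\eta\|\,c_1(\mathcal L).
\end{gathered}\tag{A.1}
$$

Meromorphic functions are evaluated on divisors multiplicatively, and logarithms and angles additively. The pairing is symmetric, and multiplicative in each bundle.

Let $D(\mathcal L)=\det H^0(\mathcal L)\otimes\det H^1(\mathcal L)^{-1}$, with its Quillen metric. There are isomorphisms

$$
\begin{gathered}
D(\mathcal L)^{12}\cong\langle T,T\rangle\otimes\langle\mathcal L,\mathcal L\otimes T\rangle^6,\qquad D(T^{-1})\cong D(\mathcal O),\\
\langle\mathcal L,\mathcal M\rangle\cong D(\mathcal L\otimes\mathcal M)\,D(\mathcal L)^{-1}D(\mathcal M)^{-1}D(\mathcal O).
\end{gathered}\tag{A.2}
$$

They hold in families, commute with base change and with isomorphisms, and are isometries up to constants depending only on the topology. Such constants, and the overall sign choices, affect only the normalization of the amplitudes.

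The partition function of a complex Weyl fermion lies in $D(T^{-1/2})^{-1}$. Accordingly, the anomaly line of the matter, with its metric connection, is $D(T^{-1/2})^{-(c-\bar c)}$. For bosonic matter it is $D(\mathcal O)^{(c-\bar c)/2}$, and no spin structure is needed. The first relation in (A.2) gives

$$
D(T^{-1/2})^{-12}\cong\langle T^{1/2},T^{1/2}\rangle^{-4+6}=\langle T,T^{1/2}\rangle,\qquad D(\mathcal O)^{12}\cong\langle T,T\rangle .\tag{A.3}
$$

If (2.4) holds, we can raise the first of these to the integer power $2\kappa$, or for bosonic matter the second to the integer power $\kappa$. In either case the matter line is $\langle T,T^\kappa\rangle$. No root of an isomorphism is taken, so no discrete phase is lost.

The chiral superghosts contribute $D(T^{-3/2})$, and two Majorana–Weyl fermions contribute $D(T^{-1/2})^{-1}$. By the other two relations in (A.2),

$$
D(T^{-3/2})\,D(T^{-1/2})^{-1}\cong\langle T^{-1},T^{-1/2}\rangle=\langle T,T^{1/2}\rangle .\tag{A.4}
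$$

We now construct $\Theta$ for $2k\in\mathbb Z$. Write $[x]=x/\|x\|$ and ${\rm div}\,u=\sum w_iz_i$. Choose meromorphic sections $\xi$ of $T$ and $\eta$ of $T^k$, with ${\rm div}\,\eta$ disjoint from ${\rm div}\,\xi$ and from the vortices. The connection forms of $[\xi]$ and $[\eta]$ are $\omega_\xi=*d\log\|\xi\|$ and $\omega_\eta=*d\log\|\eta\|$. Define an angle $\theta$ by $u=e^{i\theta}[\xi]$, so that $\omega=\omega_\xi+d\theta$. We set

$$
\Theta=\exp i\Big[\frac1{2\pi}\int\omega\wedge\omega_\eta+\theta({\rm div}\,\eta)\Big]\;[\langle\xi,\eta\rangle]\otimes\bigotimes_i[\eta(z_i)]^{-w_i}.\tag{A.5}
$$

This does not depend on $\xi$. Under $\xi\to f\xi$ the angle changes by $-\arg f$, which compensates the change of the symbol.

To show that it does not depend on $\eta$, consider two angle-valued functions $\theta,\beta$ with disjoint vortex divisors. Cut $\Sigma$ along a generic level set of $\theta$. This set consists of closed curves and of arcs joining the vortices of $\theta$, and $\theta$ is single valued on its complement. Stokes' theorem then gives

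$$
\frac1{2\pi}\int d\theta\wedge d\beta=\beta({\rm div}\,\theta)-\theta({\rm div}\,\beta)\quad{\rm mod}\ 2\pi .\tag{A.6}
$$

Under $\eta\to f\eta$, put $\beta=\arg f$, so that $\omega_\eta\to\omega_\eta+d\beta$. We have $\int\omega_\xi\wedge d\beta=\int d\log\|\xi\|\wedge d\log|f|=0$ and ${\rm div}\,\theta={\rm div}\,u-{\rm div}\,\xi$. By (A.6), the bracket in (A.5) changes by $\beta({\rm div}\,u)-\beta({\rm div}\,\xi)$. The last two factors in (A.5) change by the opposite phase. Hence $\Theta$ depends only on the metric and the frame.

For a Lorentz transformation we use $d\omega_\eta=2\pi\delta_{{\rm div}\,\eta}-kK\,dA$. The bracket changes by

$$
\frac1{2\pi}\int d\lambda\wedge\omega_\eta+\lambda({\rm div}\,\eta)=\frac k{2\pi}\int\lambda K\,dA .
$$

For a Weyl transformation, $\omega\to\omega+*d\sigma$ and $\omega_\eta\to\omega_\eta+k*d\sigma$. Since $\int*d\sigma\wedge\omega_\eta=\int d\sigma\wedge d\log\|\eta\|=0$, the bracket changes by $\frac k{2\pi}\int\omega\wedge*d\sigma$. Composing the two transformations proves (2.6).

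The dependence on the moduli is local as well. In a holomorphic family, regard the $\omega$'s as connection forms on the total space. Then $d\omega=2\pi(\delta_{{\rm div}\,u}-c_1(T))$, and similarly for $\omega_\eta$. The differential of the bracket in (A.5) is

$$
\omega_\eta({\rm div}\,u)-\omega_\xi({\rm div}\,\eta)-\int_\Sigma c_1(T)\wedge\omega_\eta+\int_\Sigma\omega\wedge c_1(T^k).
$$

By (A.1), the connection form of $[\langle\xi,\eta\rangle]$ is $\omega_\xi({\rm div}\,\eta)+\int_\Sigma c_1(T)\wedge\omega_\eta$. That of the last factor in (A.5) is $-\omega_\eta({\rm div}\,u)$. Adding the three contributions, we find the local expression

$$
\nabla\Theta=ik\Big(\int_\Sigma\omega\wedge c_1(T)\Big)\Theta .\tag{A.7}
$$

## Appendix B. Physical states

We adapt the filtration argument of Bouwknegt, McCarthy and Pilch [16]. We work in the relative complex, on which $b_0,\bar b_0,L_0,\bar L_0$ vanish, and display one chirality.

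Let $J^1_l,J^2_l$ be the oscillators of the Lorentz and Weyl fields, and put $J^\pm=(J^1\pm iJ^2)/\sqrt2$. On a supersymmetric side define $\psi^\pm_s$ in the same way. The terms of $L_l$ and $G_s$ that are linear in these oscillators are

$$
\begin{gathered}
\frac1{\sqrt2}\sum_\pm p_\pm(l)J_l^\pm,\qquad\frac1{\sqrt2}\sum_\pm p_\pm(2s)\psi_s^\pm,\\
p_\pm(l)=P-l\rho\pm(E+lQ).
\end{gathered}\tag{B.1}
$$

We call the momenta exceptional if, in at least one chirality, both $p_+$ and $p_-$ have an integer zero. If $Q$ is real and $E^2<0$, then $p_\pm(l)$ has a nonzero imaginary part, so the momenta are not exceptional.

Suppose that $p_+$ has no integer zero, the other case being symmetric. Give $J^\pm$ and $\psi^\pm$ degree $\pm1$, and all other operators degree zero. The BRST operator splits as $d_1+d_0+d_{-1}$. Up to the normalization of the ghosts,

$$
d_1=\sum_{l\ne0}p_+(l)\,c_{-l}J_l^++\sum_sp_+(2s)\,\gamma_{-s}\psi_s^+ .\tag{B.2}
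$$

Each term acts on its own pair of creation operators, one commuting variable $x$ and one anticommuting variable $y$. It acts as a nonzero multiple of $y\,\partial_x$ or of $x\,\partial_y$. This includes the Ramond zero modes, for which $x=\gamma_0$ and $y=\psi_0^-$. In both cases the cohomology consists of the constants.

Applying this to both chiralities, the cohomology of $d_1$ is the space of matter states without gravitational or ghost excitations. It lies in a single ghost number. At fixed momenta and ghost number the complex is finite dimensional, so the spectral sequence of the filtration by degree converges. All its higher differentials change the ghost number and therefore vanish. The relative BRST cohomology is thus isomorphic to the space of matter states that solve (2.14) with $N=\bar N=0$ and satisfy the projection of sec. 2.
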